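\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Li}{Li}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\hat{\mathbb{C}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\VP}[1]{V^{\mathrm{P}}_{\mathrm{#1}}}
\newcommand{\VC}[1]{V^{\mathrm{CFG}}_{\mathrm{#1}}}

\begin{document}
\title{On the relative efficiency of the Pickands and CFG \\ estimators of an extreme-value copula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Genest and Segers conjectured in 2009 that the Cap\'era\`a--Foug\`eres--Genest estimator of a bivariate extreme-value copula with known margins always has a smaller asymptotic variance than the Pickands estimator, under the classical endpoint correction as well as under the optimal one. Both conjectures are proved, with no smoothness assumption. The ordering is shown to break down in higher dimensions, and sharp bounds are found for the rank-based versions of the estimators.
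\end{abstract}

\section{Introduction}
\label{section:1}

Let $(X_1,X_2)$ be a random pair with continuous margins $F_1$, $F_2$ and copula $C$. The variables $S_j=-\log F_j(X_j)$ are exponential with mean $1$, and $C$ is called an extreme-value copula if for all $y_1,y_2\ge0$,
$$
\Pr(S_1>y_1,S_2>y_2)=C(e^{-y_1},e^{-y_2})=\exp\{-\ell(y_1,y_2)\},
$$
where $\ell$ is convex, homogeneous of degree $1$, and such that $y_1\vee y_2\le\ell(y_1,y_2)\le y_1+y_2$. Here and below, $\vee$ and $\wedge$ stand for maximum and minimum. These copulas describe the limiting dependence between componentwise maxima. Each of them is determined by its Pickands dependence function, $A(t)=\ell(1-t,t)$, $t\in[0,1]$.

For $t\in(0,1)$, the variable $\xi(t)=\{S_1/(1-t)\}\wedge(S_2/t)$ is exponential with mean $1/A(t)$. Suppose that the margins are known, so that a random sample yields copies $(S_{i1},S_{i2},\xi_i(t))$, $i\in\{1,\ldots,n\}$, of $(S_1,S_2,\xi(t))$. Given weights $w=(w_1,w_2)\in\mathbb{R}^2$, which may depend on $t$, the Pickands estimator \cite{Pickands} and the Cap\'era\`a--Foug\`eres--Genest (CFG) estimator \cite{CFG} are defined by
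\begin{align*}
1/A_n^{\mathrm P}(t)&=\frac1n\sum_{i=1}^n\Big\{\xi_i(t)-\sum_{j=1}^2w_j(S_{ij}-1)\Big\},\\
-\log A_n^{\mathrm{CFG}}(t)&=\frac1n\sum_{i=1}^n\Big\{\log\xi_i(t)+\gamma-\sum_{j=1}^2w_j(\log S_{ij}+\gamma)\Big\},
\end{align*}
where $\gamma$ is Euler's constant. The weighted terms are known as endpoint corrections. The classical choice is $w^\circ=(1-t,t)$ \cite{Deheuvels,CFG}, and the weights that minimize the asymptotic variances were identified in \cite{Segers}.

To be able to compare the estimators, set $M=A(t)\xi(t)$ and, for $b\in\mathbb{R}^2$,
$$
P(b)=\var(M-b_1S_1-b_2S_2),\qquad Q(b)=\var(\log M-b_1\log S_1-b_2\log S_2).
$$
By the Central Limit Theorem and the Delta Method, $n^{1/2}\{A_n(t)/A(t)-1\}$ has a centered Normal limit with variance $P\{A(t)w\}$ for the Pickands estimator and $Q(w)$ for the CFG estimator; note the factor $A(t)$ in the former. The classical and optimal corrections thus lead to the variances
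$$
\VP{c}=P\{A(t)w^\circ\},\quad \VC{c}=Q(w^\circ),\quad \VP{opt}=\min_bP(b),\quad \VC{opt}=\min_bQ(b).
$$

Without correction, the Pickands estimator is the better one, since $P(0)=1$ and $Q(0)=\pi^2/6$. With correction, simulations have consistently favored its rival \cite{CFG,ZWP,GS11}. After computing the four variances numerically in a wide range of parametric models, Genest and Segers \cite[Section~4.4]{GS09} conjectured that for every $A$ and every $t$,
\begin{equation}
\label{eq:1}
\VC{c}\le\VP{c}\qquad\text{and}\qquad\VC{opt}\le\VP{opt}.
\end{equation}
This ordering has since served as a reason for setting the Pickands estimator aside \cite{GS11}, but it does not seem to have been established beyond particular models. Both inequalities are proved here.

The approach bears some resemblance to that of \cite{GS10}, where the empirical copula process is compared with the empirical process based on known margins. In that paper, a difference of covariances is split into terms of opposite signs, tail monotonicity is used to match each unfavorable term with a favorable one, and the outcome is integrated against a positive measure. In the present problem, the two estimators integrate the same process against two different positive measures, and tail monotonicity is reinforced by the convexity of $\ell$. Each margin contributes an unfavorable term, which is matched with part of the cross-covariance between the two corrections.

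Section~\ref{section:2} contains the main result and two examples. Section~\ref{section:3} draws its consequences and gives a sharp bound for the case of unknown margins. Higher dimensions are taken up in Section~\ref{section:4}, where a conjecture from \cite{GS11} is also confirmed. Every proof is deferred to the Appendix.

\section{Main result}
\label{section:2}

At $t\in\{0,1\}$, all four corrected estimators are exact. The other points are covered by the following statement, in which $A$ need not be differentiable.

\begin{proposition}
\label{p:main}
Let $C$ be any bivariate extreme-value copula and let $t\in(0,1)$.
\begin{enumerate}
\item[\rm(i)] One has $\VC{c}<\VP{c}$.
\item[\rm(ii)] If $A(t)=t\vee(1-t)$, then $\VC{opt}=\VP{opt}=0$. Otherwise, there exists $p\in(0,1)$ such that
$$
\VC{opt}\le Q(p,1-p)<\VP{opt}.
$$
\end{enumerate}
\end{proposition}

Part (ii) goes beyond the conjecture, in that weights summing to $1$, as originally proposed in \cite{CFG}, suffice to beat every correction of the Pickands estimator. Neither inequality in \eqref{eq:1} can be improved by a constant factor, as the first example shows. Its formulas, and those of the second example, are derived from Lemma~\ref{l:geometry} in the Appendix; they involve the dilogarithm $\Li_2(a)=\sum_{k\ge1}a^k/k^2$.

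\begin{example}
\label{e:sharp}
At independence, $\VP{c}=2t(1-t)$ and
$$
\VC{c}=2(1-t)^2\Li_2(t)+2t^2\Li_2(1-t)-2t(1-t)\log(t)\log(1-t).
$$
The ratio $\VC{c}/\VP{c}$ is about $0.68$ at $t=1/2$ and tends to $1$ as $t\to0$. Next, take $t=1/2$ in the Cuadras--Aug\'e model, $\ell(y_1,y_2)=y_1\vee y_2+\varepsilon(y_1\wedge y_2)$. As $\varepsilon\to0$,
$$
\VP{opt}=\frac{\varepsilon}{1+\varepsilon}\,,\qquad \VC{opt}=\frac{\varepsilon}{1+\varepsilon}-\frac{\varepsilon^2}{4}+O(\varepsilon^3);
$$
see the proof of Proposition~\ref{p:mv}(iii). The comparison is thus decided at the second order.
\end{example}

One might hope to prove (ii) by showing that $Q(b)\le P(b)$ whenever $b$ is a probability vector. This is false.

\begin{example}
\label{e:alog}
The asymmetric logistic model of \cite{Tawn} includes, for $c\in(0,1)$ and $\theta\ge1$,
\begin{equation}
\label{eq:2}
\ell(y_1,y_2)=(1-c)y_2+\{y_1^\theta+(cy_2)^\theta\}^{1/\theta}.
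\end{equation}
In the limiting case $\theta=\infty$, take $t=1/(1+c)$. Then for every $p\ne0$,
$$
\frac{Q(p,1-p)}{P(p,1-p)}=\frac{\Li_2(1-c)}{1-c}>1 .
$$
Proposition~\ref{p:main} therefore depends on the particular weights that the estimators use.
\end{example}

\section{Consequences for inference}
\label{section:3}

The optimal CFG weights need not be known. It is shown in \cite{GS11} that unless $C$ is comonotone, the intercept in the least-squares regression of $-\log\xi_i(t)-\gamma$ on $-\log S_{i1}-\gamma$ and $-\log S_{i2}-\gamma$ is an estimator of $\log A(t)$ with asymptotic variance $\VC{opt}$. By Proposition~\ref{p:main}, no corrected Pickands estimator can improve on it, even with weights chosen in full knowledge of $A$. As the comparison holds at every $t$, it carries over to any weighted integral of the asymptotic variance. It also applies to the estimation of the tail dependence coefficient, $2-2A(1/2)$.

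If the margins are unknown, $F_j(X_j)$ is replaced by a rank divided by $n+1$, and the corrections become asymptotically irrelevant \cite{GS09}. Let $\C$ be the centered Gaussian process with $\cov\{\C(u),\C(v)\}=C(u\wedge v)-C(u)C(v)$, and let
$$
\CC(u_1,u_2)=\C(u_1,u_2)-\dot C_1(u_1,u_2)\,\C(u_1,1)-\dot C_2(u_1,u_2)\,\C(1,u_2),
$$
where $\dot C_j$ denotes the $j$th partial derivative of $C$. Put $x=(x_1,x_2)=(1-t,t)/A(t)$. According to Theorem~3.2 in \cite{GS09}, if $A$ is twice continuously differentiable, then $n^{1/2}\{A_n(t)/A(t)-1\}$ has a centered Normal limit for both rank-based estimators, with variances
\begin{equation}
\label{eq:3}
\VP{r}=\var\int_0^\infty\CC(e^{-rx_1},e^{-rx_2})\,\dd r,\qquad
\VC{r}=\var\int_0^\infty\CC(e^{-rx_1},e^{-rx_2})\,\frac{\dd r}{r}\,.
\end{equation}
Plots in \cite{GS09} reveal that neither variance is always the smaller one; comparisons with other weighted integrals of this kind are reported in \cite{BDV}. The next result determines how much can be lost by opting for the CFG estimator.

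\begin{proposition}
\label{p:rank}
If $A$ is twice continuously differentiable, then for all $t\in(0,1)$,
$$
\VC{r}\le(4\log2)\,\VP{r}.
$$
The constant $4\log 2\approx2.77$ is the best possible, even within the family \eqref{eq:2}.
\end{proposition}

The proof expands both variances in series and shows that the first term is the only one that can favor the Pickands estimator. This term vanishes at independence. It dominates in model \eqref{eq:2} when $\theta$ is large, $c$ is small and $t$ is suitably close to $1/(1+c)$. The preference for the CFG estimator is thus fully justified when the margins are known, but it may be costly for strongly asymmetric dependence when they are not.

\section{Discussion}
\label{section:4}

Proposition~\ref{p:main} settles both conjectures in \eqref{eq:1}, and Proposition~\ref{p:rank} gives the exact worst case for ranks. These results are asymptotic, and they concern the estimators before any shape constraint is enforced.

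The estimators extend to dimension $d\ge2$ \cite{ZWP,GS11,GS12}. The pair $(1-t,t)$ is then replaced by an interior point of the unit simplex, $x$ is the multiple of that point for which $\ell(x)=1$, and $M=\min_jS_j/x_j$. The definitions of $P$, $Q$ and $\CC$ involve $d$ correction terms. If $\ell$ is twice continuously differentiable on $[0,\infty)^d\setminus\{0\}$, the analogue of \eqref{eq:3} holds by Proposition~1 and Theorem~1 in \cite{GS12}.

Trivariate simulations in \cite{ZWP,GS11} again favored the CFG estimator, yet \eqref{eq:1} does not extend. At independence and at the center of the simplex, for instance,
$$
\VP{c}=1-1/d,\qquad \VC{c}=2\Li_2(1-1/d)-(1-1/d)\pi^2/6,
$$
which gives $0.8$ and about $0.834$ when $d=5$. For optimal corrections, the ordering fails as soon as $d=3$, although the loss remains bounded.

\begin{proposition}
\label{p:mv}
The following statements hold for $d$-variate extreme-value copulas.
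\begin{enumerate}
\item[\rm(i)] For every $d$, one has $\VC{opt}\le4\VP{opt}$. If $\ell$ is twice continuously differentiable away from the origin, then also $\VC{r}\le4\VP{r}$.
\item[\rm(ii)] In the latter inequality, no constant smaller than $4$ is valid for all $d$.
\item[\rm(iii)] For every $d\ge3$, there is an exchangeable copula for which $\VC{opt}>\VP{opt}$ at the center of the simplex.
\end{enumerate}
\end{proposition}

The best constants for a fixed $d\ge3$ are not determined here. As a by-product, however, the expansion behind this result answers another question. The theory of the least-squares estimator in \cite{GS11} requires the covariance matrix of $(\log S_1,\ldots,\log S_d)$ to be invertible. The following criterion was obtained in \cite{Segers} for $d=2$ and conjectured in \cite[Section~3]{GS11} for general $d$.

\begin{proposition}
\label{p:sing}
For a $d$-variate extreme-value copula, the covariance matrix of the vector $(\log S_1,\ldots,\log S_d)$ is singular if and only if some bivariate margin of $C$ is comonotone.
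\end{proposition}

\section*{Appendix: Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Until further notice, $d=2$ and $t\in(0,1)$ is fixed. For $j\in\{1,2\}$, write $j'=3-j$ and
$$
a_j=1-x_j\in[0,1),\qquad \alpha=a_1+a_2\le1,\qquad \lambda_j=-\log x_j .
$$
Observe that $a_1a_2>0$ if and only if $A(t)>t\vee(1-t)$. Put $g_j=\sum_{k\ge1}a_j^k/(k+1)$ and $g=g_1+g_2$. As $\lambda_j=a_j(1+g_j)$,
\begin{equation}
\label{A:lambda}
\lambda_1\lambda_2\ge a_1a_2(1+g).
\end{equation}
The variances to be compared will be expressed through
$$
s_j=\tfrac12\var(M-S_j),\qquad \delta_j=\tfrac12\var(\log M-\log S_j),\qquad \sigma=\tfrac12\var(S_1-S_2),
$$
together with $\bar s_j=a_j-s_j$ and $\Delta=a_1\bar s_2+a_2\bar s_1$. Finally, for $u\in[0,1]$, define
$$
\chi_1(u)=1-\max\{v:\ell(v,ux_2)\le1\},\qquad \chi_2(u)=1-\max\{v:\ell(ux_1,v)\le1\}.
$$
Because $\ell$ is convex and non-decreasing, with $\ell(x)=1$, each $\chi_j$ is continuous, convex and non-decreasing, with $\chi_j(0)=0$ and $\chi_j(1)\le a_j$.

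\begin{lemma}
\label{l:geometry}
One has
\begin{gather}
s_j=2\int_0^1\chi_j(u)\,\dd u,\qquad \delta_j=-\int_0^1\log\{1-\chi_j(u)\}\,\frac{\dd u}{u}\,,\label{A:sd}\\
\sigma=x_2s_1+x_1s_2+2a_1a_2=s_1+s_2+\Delta.\label{A:sigma}
\end{gather}
Furthermore, whenever $b_1+b_2=1$,
\begin{equation}
\label{A:PQ}
P(b)=2b_1^2s_1+2b_2^2s_2-2b_1b_2\Delta,\qquad Q(b)=2b_1^2\delta_1+2b_2^2\delta_2-2b_1b_2\lambda_1\lambda_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $(E_1,E_2)$ have unit exponential margins and survival function $e^{-L}$, with $L$ homogeneous of degree $1$. For $f(u)=u$ or $f(u)=\log u$, Hoeffding's covariance formula gives
$$
\tfrac12\var\{f(E_1)-f(E_2)\}=\int_0^\infty\!\!\int_0^\infty\{e^{-u\vee v}-e^{-L(u,v)}\}f'(u)f'(v)\,\dd u\,\dd v .
$$
Write the term in braces as $\int_0^\infty e^{-r}\mathbf{1}\{u\vee v\le r<L(u,v)\}\,\dd r$ and rescale $(u,v)$ by $r$. With $\mathcal{D}=\{(u,v)\in[0,1]^2:L(u,v)>1\}$, this yields
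\begin{equation}
\label{A:area}
\tfrac12\var(E_1-E_2)=2\iint_{\mathcal{D}}\dd u\,\dd v,\qquad
\tfrac12\var(\log E_1-\log E_2)=\iint_{\mathcal{D}}\frac{\dd u\,\dd v}{uv}\,.
\end{equation}
The first of these identities is Proposition~5.3 in \cite{Molchanov}.

For the pair $(M,S_1)$, one has $L(u,v)=\ell(ux_1\vee v,ux_2)$. Given that $\ell(ux)=u\le1$, the set $\mathcal{D}$ is described by $v>1-\chi_1(u)$. This and symmetry imply \eqref{A:sd}. For the pair $(S_1,S_2)$, the set $\mathcal{D}$ consists of the rectangle $(x_1,1]\times(x_2,1]$ and two disjoint pieces, lying in $\{v\le x_2\}$ and $\{u\le x_1\}$, whose areas are $x_2\int\chi_1$ and $x_1\int\chi_2$. Hence \eqref{A:sigma} holds.

Next, $\cov(M-S_1,M-S_2)=s_1+s_2-\sigma=-\Delta$, which gives the formula for $P$. The variables $L_j=\log\{S_j/(x_jM)\}$ have mean $\lambda_j$ and variance $2\delta_j$. As $L_1L_2=0$, their covariance is $-\lambda_1\lambda_2$, and the formula for $Q$ follows.
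\end{proof}

In Example~\ref{e:sharp} at independence, $\chi_j(u)=a_ju$, so that $s_j=a_j$ and $\delta_j=\Li_2(a_j)$. In Example~\ref{e:alog}, $x=(c,1)$, $\chi_1(u)=(1-c)u$ and $\chi_2\equiv0$.

The next lemma bounds $\delta_j$ in terms of $s_j$. It also provides remainders $q_j$ that are too small to be of use separately, but whose product can be matched with the cross term in \eqref{A:PQ}. Let $\eta_j=\sum_{k\ge3}2a_j^{k-1}/k^2$.

\begin{lemma}
\label{l:match}
One has $0\le s_j\le a_j$, and there exist $q_1,q_2\ge0$ such that
\begin{align}
2\delta_j&\le2s_j+\tfrac43a_js_j-q_j,\label{A:crude}\\
2\delta_j&\le2s_j+s_j(s_j/2+\eta_j)-x_jq_j,\label{A:fine}
\end{align}
while
\begin{equation}
\label{A:cross}
x_1x_2\,q_1q_2\ge(\bar s_1\bar s_2)^2,\qquad s_1s_2\ge(a_1a_2)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $j$ for the moment. By convexity, there is a positive measure $\nu$ on $(0,1]$, whose total mass is the left derivative of $\chi$ at $1$, such that
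$$
\chi(u)=\int(u-1+\tau)_+\,\nu(\dd\tau).
$$
Then $\chi(1)=\int\tau\,\dd\nu\le a$ and $s=\int\tau^2\,\dd\nu\le a$. Define $q=\int\tau^2(1-\tau)\,\dd\nu$. From \eqref{A:sd}, $\delta=\sum_{k\ge1}I_k/k$, where $I_k=\int_0^1\chi^k(u)\,\dd u/u$.

For $k=1$, direct integration shows that
$$
s-I_1=\int(1-\tau)\{-\log(1-\tau)-\tau\}\,\dd\nu\ge q/2 .
$$
Now let $k\ge2$ and assume $\chi(1)>0$, as there is nothing to bound otherwise. The function $\chi/\chi(1)$ is a mixture of the functions $(u-1+\tau)_+/\tau$ with respect to the probability measure $\tau\nu(\dd\tau)/\chi(1)$. Jensen's inequality therefore gives $\int_0^1\chi^{k-1}\le a^{k-2}s/k$. As $\chi(u)/u\le a$,
$$
I_k\le a^{k-1}s/k .
$$
Summing over $k$ and using $\pi^2/6-1<2/3$, one gets \eqref{A:crude}.

A second bound on $I_2$ is needed. Since $(u-1+\tau')_+\le u\tau'$, and likewise for $\tau$,
$$
\int_0^1(u-1+\tau)_+(u-1+\tau')_+\frac{\dd u}{u}\le\frac{\tau\tau'}{2}\,(\tau\wedge\tau').
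$$
Moreover, $(\tau-\tau')^2\le|\tau-\tau'|$ implies $\tau\wedge\tau'\le\tau\tau'+\{\tau(1-\tau)+\tau'(1-\tau')\}/2$. Integration with respect to $\nu\otimes\nu$ thus yields $I_2\le(s^2+aq)/2$. Consequently,
$$
2\delta\le2s-q+(s^2+aq)/2+s\eta,
$$
and \eqref{A:fine} follows because $1-a/2\ge x$.

It remains to prove \eqref{A:cross}, which is trivial if $a_1a_2=0$. Assume $a_1a_2>0$ and let $\mu=(\mu_1,\mu_2)$ be a subgradient of $\ell$ at $x$. Then $\ell(y)\ge\mu_1y_1+\mu_2y_2$ for all $y$, with equality at $y=x$, and $\mu_j\in[0,1]$. In particular, $\mu_jx_j\ge1-x_{j'}>0$. The supporting line forces
$$
\chi_j(u)\ge a_j-\kappa_j(1-u),\qquad\text{where}\quad\kappa_j=x_{j'}\mu_{j'}/\mu_j .
$$
Hence $\chi_j(1)=a_j$, and $\nu_j$ has mass at most $\kappa_j$. It follows that $a_j=\int\tau\,\dd\nu_j$ and $\bar s_j=\int\tau(1-\tau)\,\dd\nu_j$. By the Cauchy--Schwarz inequality, $a_j^2\le\kappa_js_j$ and $\bar s_j^2\le\kappa_jq_j$. Multiply over $j$ and use $\kappa_1\kappa_2=x_1x_2\le1$ to conclude.
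\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}(i)]
Write $A=A(t)$ and $z=1-\alpha$, so that $A=1/(1+z)$, $1-A=Az$ and $w^\circ=Ax$. With $S=(S_1,S_2)$, one has $M-Aw^\circ\!\cdot S=(1-A)M+A(M-w^\circ\!\cdot S)$ and $\cov(M,M-S_j)=s_j$. Therefore, by \eqref{A:PQ},
$$
A^{-2}\VP{c}=z^2+2Az\sum_jx_js_j+2A^2\sum_jx_j^2s_j-2A^2x_1x_2\Delta .
$$
From \eqref{A:cross}, $x_1^2q_1+x_2^2q_2\ge2x_1x_2\bar s_1\bar s_2$. Together with \eqref{A:lambda}, \eqref{A:PQ} and \eqref{A:crude}, this gives
$$
A^{-2}\VC{c}\le2\sum_jx_j^2s_j(1+2a_j/3)-2x_1x_2\{a_1a_2(1+g)+\bar s_1\bar s_2\}.
$$
Write $s_j=a_j\psi_j$ with $\psi_j\in[0,1]$, and put $m_j=a_jx_j\le1/4$. Then $A^{-2}(\VP{c}-\VC{c})$ is bounded from below by
$$
\Phi(\psi_1,\psi_2)=z^2+2m_1m_2\{1+g+(1-\psi_1)(1-\psi_2)-A^2(2-\psi_1-\psi_2)\}-\psi_1T_1-\psi_2T_2,
$$
where $T_j=2m_j\{2m_j/3+(1-A^2)x_j-Az\}$.

Let $D=a_1-a_2$ and $\vartheta=4/3-A-A^2$. The identities $m_1-m_2=zD$, $x_1=(1+z-D)/2$ and $1-A^2=z(A+A^2)$ lead to
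$$
T_1=\tfrac43m_1m_2+Az^2m_1+\vartheta zm_1D,\qquad T_2=\tfrac43m_1m_2+Az^2m_2-\vartheta zm_2D .
$$
Because $1\ge A=1/(2-\alpha)\ge1/2+\alpha/4$, one has
\begin{equation}
\label{A:AA}
A+A^2\ge\tfrac34+\tfrac12\alpha,\qquad -\tfrac23\le\vartheta\le\tfrac7{12}-\tfrac12\alpha .
\end{equation}
The first two terms of the series for $g_1$ and $g_2$ give
\begin{equation}
\label{A:g}
2g\ge\alpha+(\alpha^2+D^2)/3 .
\end{equation}
If $z=0$, then $m_1m_2>0$ and \eqref{A:g} is strict. As $\Phi$ is affine in each argument, it is enough to check that it is positive at the corners of $[0,1]^2$.

First, $\Phi(0,0)=z^2+2m_1m_2(g+2-2A^2)>0$.

Second, $\Phi(1,1)=z^2\{1-A(m_1+m_2)-\vartheta D^2\}+m_1m_2(2g-2/3)$. Here $A(m_1+m_2)\le1/2$ and $\vartheta D^2\le\alpha(7/12-\alpha/2)\le1/4$. Thus by \eqref{A:g},
$$
\Phi(1,1)\ge z^2/4+m_1m_2(1/3-z).
$$
This is positive if $z=0$. It is also positive if $z>0$, because $1/3-z\ge-3z^2/4$ and $m_1m_2\le1/16$.

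Third, $\Phi(1,0)=z^2+2m_1m_2(1-A^2+g)-T_1$. By \eqref{A:AA} and \eqref{A:g},
$$
2(1-A^2+g)\ge\tfrac32+\tfrac12\alpha-\tfrac23\alpha^2+\tfrac13D^2\ge\tfrac43+\tfrac13D^2,
$$
and the first inequality is strict if $z=0$. Put $W=zm_1|D|$. Since $m_1^2=m_1m_2+zm_1D$ and $|D|\le1$,
$$
W\le\tfrac34z^2+\tfrac13m_1^2D^2\le\tfrac34z^2+\tfrac13m_1m_2D^2+\tfrac13W .
$$
As $|\vartheta|\le2/3$, it follows that
$$
T_1\le\tfrac43m_1m_2+\tfrac14Az^2+\tfrac23W\le\left(\tfrac43+\tfrac13D^2\right)m_1m_2+\tfrac14(A+3)z^2 .
$$
Given that $A<1$ when $z>0$, one finds $\Phi(1,0)>0$ in all cases. By symmetry, $\Phi(0,1)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}(ii)]
If $x_j=1$ for some $j$, then $M\le S_j$ and the two variables have the same mean. Hence $M=S_j$ almost surely, and both optimal variances vanish. Assume from now on that $a_1a_2>0$, so that $s_1,s_2>0$ by \eqref{A:cross}. Note also that $0\le\Delta\le2a_1a_2$ and, by \eqref{A:sigma}, $\sigma\le\alpha\le1$.

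On the line $b_1+b_2=1$, the function $P$ is minimized by the positive weights
$$
\beta_j=(2s_{j'}+\Delta)/(2\sigma).
$$
The residual $M-\beta\cdot S$ is uncorrelated with $S_1-S_2$, and so is $S_1+S_2$. The latter has variance $2(2-\sigma)$, and its covariance with the residual is $\sigma-s_1-s_2=\Delta$. Therefore,
$$
\VP{opt}=P(\beta)-\frac{\Delta^2}{2(2-\sigma)}\,.
$$
It will be shown that $Q(\beta)<\VP{opt}$.

By \eqref{A:cross}, $\beta_1^2x_1q_1+\beta_2^2x_2q_2\ge2\beta_1\beta_2\bar s_1\bar s_2$. Combine this with \eqref{A:lambda}, \eqref{A:PQ}, \eqref{A:fine} and the identity $a_1a_2+\bar s_1\bar s_2=\Delta+s_1s_2$ to get
\begin{equation}
\label{A:split}
\frac{Q(\beta)-\VP{opt}}{\beta_1\beta_2}\le U_1+U_2+U_3-2s_1s_2-2a_1a_2g,
\end{equation}
where
$$
U_1=\sum_j\frac{\beta_js_j}{\beta_{j'}}\,\frac{s_j}{2}\,,\qquad
U_2=\sum_j\frac{\beta_js_j}{\beta_{j'}}\,\eta_j,\qquad
U_3=\frac{\Delta^2}{2(2-\sigma)\beta_1\beta_2}\,.
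$$

From the definitions of $\beta$ and $\Delta$, one has $\beta_js_j/\beta_{j'}\le s_{j'}+\Delta/2\le a_{j'}(1+a_j/2)$. Hence
$$
U_1\le s_1s_2+\frac{\Delta\sigma}{4}\,,\qquad U_2\le a_1a_2\sum_j\left(1+\frac{a_j}{2}\right)\frac{\eta_j}{a_j}\,.
$$
Furthermore, $\Delta^2\le4(a_1a_2)^2\le4s_1s_2$, so that $4\sigma^2\beta_1\beta_2=2\Delta\sigma+4s_1s_2-\Delta^2\ge2\Delta\sigma$. Thus
$$
U_3\le\frac{\Delta\sigma}{2-\sigma}\le\frac{1+\alpha}{2}\,\Delta\sigma .
$$

To bound $\Delta\sigma$, assume by symmetry that $a_1\ge a_2$, and put $Y=\Delta/(a_1a_2)=2-s_1/a_1-s_2/a_2$. Then $\sigma\le a_1(2-Y)+a_1a_2Y=a_1(2-x_2Y)$. As $Y\ge0$ and $a_1\le x_2$,
$$
Y\sigma\le a_1Y(2-x_2Y)\le\frac{a_1}{x_2}=a_1+\frac{a_1a_2}{x_2}\le\alpha .
$$
In other words, $\Delta\sigma\le a_1a_2\alpha$. Using $(a_1a_2)^2\le s_1s_2$ once more, one obtains
$$
U_1+U_3\le s_1s_2+a_1a_2\left(\tfrac34\alpha+\tfrac12\alpha^2\right)\le2s_1s_2+a_1a_2\sum_j\left(\tfrac34a_j+\tfrac12a_j^2\right).
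$$

The right-hand side of \eqref{A:split} is thus at most $-a_1a_2(H_1+H_2)$, where
\begin{align*}
H_j&=2g_j-\tfrac34a_j-\tfrac12a_j^2-(1+a_j/2)\,\eta_j/a_j\\
&=\frac{a_j}{36}-\frac{5a_j^2}{72}+\sum_{k\ge3}\left\{\frac2{k+1}-\frac2{(k+2)^2}-\frac1{(k+1)^2}\right\}a_j^k .
\end{align*}
All coefficients in the last sum are positive, and the first one equals $143/400>1/3$. Hence $H_j\ge a_j(2-5a_j+24a_j^2)/72>0$, and one can take $p=\beta_1$.
\end{proof}

The remaining proofs rest on an expansion valid in any dimension. Let $\ee_1,\ldots,\ee_d$ be the standard unit vectors. For $y,y'\in[0,\infty)^d$, with operations taken componentwise, put
$$
Z(y)=e^{\ell(y)}\,\C(e^{-y}),\qquad R(y,y')=\ell(y)+\ell(y')-\ell(y\vee y').
$$
Then $0\le R(y,y')\le\ell(y)\wedge\ell(y')$ and $\cov\{Z(y),Z(y')\}=e^{R(y,y')}-1$. Being the limit of $\cov\{Z(\varepsilon y),Z(\varepsilon y')\}/\varepsilon$ as $\varepsilon\to0$, the kernel $R$ is positive semi-definite. By Schur's product theorem, so are its powers.

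Given finitely many reals $c_i$ and points $y_i$ with $\ell(y_i)\le1$, define, for $r,r'>0$,
$$
G(r)=e^{-r}\sum_ic_iZ(ry_i),\qquad K_k(r,r')=\sum_{i,j}c_ic_jR(ry_i,r'y_j)^k .
$$
The covariance function of $G$ is $e^{-r-r'}\sum_{k\ge1}K_k(r,r')/k!$. This is a form of the chaos expansion for Poisson functionals \cite{LP}, but only the exponential series is needed here. Since $|K_k(r,r')|\le(\sum_i|c_i|)^2(r\wedge r')^k$, termwise integration is legitimate and gives
$$
\var\int_0^\infty G(r)\,\dd r=\sum_{k\ge1}P_k,\qquad \var\int_0^\infty G(r)\,\frac{\dd r}{r}=\sum_{k\ge1}Q_k,
$$
where $P_k$ and $Q_k$ are the integrals of $e^{-r-r'}K_k(r,r')/k!$ over $(0,\infty)^2$ with respect to $\dd r\,\dd r'$ and $\dd r\,\dd r'/(rr')$, respectively.

Two choices of $G$ are of interest. If $G(r)=e^{-r}\{Z(rx)-\sum_jb_jZ(r\ee_j)\}$, the two variances are $P(b)$ and $Q(b)$, by Hoeffding's formula. If $\ell$ is differentiable and $\mu$ is its gradient at $x$, then $\dot C_j(e^{-rx})=\mu_je^{rx_j-r}$, so that
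\begin{equation}
\label{A:G}
G(r)=\CC(e^{-rx})=e^{-r}\Big\{Z(rx)-\sum_j\mu_jZ(rx_j\ee_j)\Big\}
\end{equation}
leads to $\VP{r}$ and $\VC{r}$.

\begin{lemma}
\label{l:spectral}
For each $k\ge1$, there is a finite positive measure $\zeta_k$ on $\mathbb{R}$ such that $K_k(r,r')=(rr')^{k/2}\int(r/r')^{\mathrm{i}\omega}\zeta_k(\dd\omega)$ and
$$
k!\,Q_k=\int|\Gamma(k/2+\mathrm{i}\omega)|^2\,\zeta_k(\dd\omega),\qquad
k!\,P_k=\int(k^2/4+\omega^2)\,|\Gamma(k/2+\mathrm{i}\omega)|^2\,\zeta_k(\dd\omega).
$$
In particular, $0\le Q_1\le4P_1$, and $0\le Q_k\le P_k$ for all $k\ge2$.
\end{lemma}

\begin{proof}
The kernel $K_k$ is continuous, positive semi-definite and homogeneous of degree $k$. Hence $(rr')^{-k/2}K_k(r,r')$ is a continuous positive definite function of $\log r-\log r'$, and Bochner's theorem provides $\zeta_k$. The formulas follow from Fubini's theorem and the recurrence relation of the Gamma function.
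\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rank}]
Take $G$ as in \eqref{A:G}. By Lemma~\ref{l:spectral}, it suffices to prove that $Q_1\le(4\log2)P_1$. For $\rho\in[0,1]$, put $h_1(\rho)=\ell(x_1,\rho x_2)-x_1$ and $h_2(\rho)=\ell(\rho x_1,x_2)-x_2$. Grouping the eight correction terms in pairs, as in the proof of Proposition~1 in \cite{GS10}, one finds
\begin{equation}
\label{A:K}
K_k(\rho,1)=\rho^k-\sum_j\mu_j(1-\mu_j)(\rho x_j)^k-\sum_j\mu_j\left[\{\rho-h_j(\rho)\}^k-\mu_{j'}\{\rho x_{j'}-h_j(\rho)\}^k\right].
\end{equation}
When $k=1$, Euler's identity $\mu_1x_1+\mu_2x_2=1$ reduces this to
$$
K_1(\rho,1)=\mu_1(1-\mu_2)h_1(\rho)+\mu_2(1-\mu_1)h_2(\rho).
$$
Now $\mu_j\le1$, which is the left-tail decreasingness condition of \cite{GS10}, and $h_j$ is convex with $h_j(0)=0$. Therefore, $f(\rho)=K_1(\rho,1)/\rho$ is non-decreasing. By symmetry and homogeneity of $K_1$,
$$
P_1=\int_0^1\frac{4\rho f(\rho)}{(1+\rho)^3}\,\dd\rho,\qquad Q_1=\int_0^1\frac{2f(\rho)}{1+\rho}\,\dd\rho .
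$$
The function $\phi(\rho)=(16\log2)\rho/(1+\rho)^3-2/(1+\rho)$ integrates to $0$ on $[0,1]$. It changes sign exactly once, from negative to positive, say at $\rho_0$. Thus
$$
(4\log2)P_1-Q_1=\int_0^1\{f(\rho)-f(\rho_0)\}\phi(\rho)\,\dd\rho\ge0 .
$$

For sharpness, take an even integer $\theta$ in \eqref{eq:2}, so that $A$ is smooth on $[0,1]$, and choose $t$ such that $(1-t)/t=c\,\theta^{1/\theta}$. As $\theta\to\infty$, one has $x\to(c,1)$, $\mu\to(1,1-c)$, $h_1(\rho)\to(1-c)\rho$ and $h_2(\rho)\to0$. Hence by \eqref{A:K},
$$
K_k(r,r')\to\{c^2+(1-2c)c^k\}(r\wedge r')^k .
$$
Dominated convergence then gives
$$
\VP{r}\to\sum_{k\ge1}\frac{c^2+(1-2c)c^k}{2^k}=\frac{c(1-c^2)}{2-c}\,,\qquad Q_1\to(2\log2)\,c(1-c).
$$
As $\VC{r}\ge Q_1$, the lower limit of $\VC{r}/\VP{r}$ is at least $(2\log2)(2-c)/(1+c)$. This tends to $4\log2$ as $c\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mv}]
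(i) Lemma~\ref{l:spectral} implies that $\VC{r}\le4\VP{r}$ and that $Q(b)\le4P(b)$ for every $b\in\mathbb{R}^d$. Take for $b$ a minimizer of $P$.

(ii) Fix $N>1$ and let $F$ be the distribution on $[1/N,1]$ whose density is proportional to $v^{-3/2}$. For each $d$, put $v_j=F^{-1}(j/d)$, $\varepsilon_j=d^{-1/2}v_j$ and
$$
\ell(y)=\sum_{j=1}^d(1-\varepsilon_j)y_j+\Big\{\sum_{j=1}^d(\varepsilon_jy_j)^{2d}\Big\}^{1/(2d)} .
$$
This asymmetric logistic function is smooth away from the origin. At the center of the simplex, all $x_j$ equal some $x_0$ with $dx_0\to1$ as $d\to\infty$, and $1-d^{-1/2}\le\mu_j\le1$.

In \eqref{A:G}, the term $e^{-r}Z(rx)$ gives integrals with variances $1$ and $\pi^2/6$, whatever $d$. Let $G_1(r)=e^{-r}\sum_j\mu_jZ(rx_0\ee_j)$ be the other term. One has $R(rx_0\ee_j,r'x_0\ee_j)=x_0(r\wedge r')$, while for $i\ne j$,
$$
R(rx_0\ee_i,r'x_0\ee_j)=x_0d^{-1/2}\big[rv_i+r'v_j-\{(rv_i)^{2d}+(r'v_j)^{2d}\}^{1/(2d)}\big].
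$$
Consequently, $d^{-1/2}\cov\{G_1(r),G_1(r')\}$ is bounded by a constant multiple of $(r\wedge r')e^{-r\vee r'}$ and converges to $e^{-r-r'}K(r,r')$, where
$$
K(r,r')=\iint(rv\wedge r'v')\,F(\dd v)\,F(\dd v').
$$
By dominated convergence and Minkowski's inequality, $\VC{r}/\VP{r}$ tends to the ratio $Q_1/P_1$ computed with $K$ in place of $K_1$.

The spectral measure of the kernel $r\wedge r'$, in the sense of Lemma~\ref{l:spectral}, has density $1/\{2\pi(1/4+\omega^2)\}$. That of $K$ therefore has a density proportional to
$$
\frac{1}{1/4+\omega^2}\left|\int v^{1/2+\mathrm{i}\omega}F(\dd v)\right|^2\propto\frac{1}{1/4+\omega^2}\;\frac{\sin^2\{\omega(\log N)/2\}}{\omega^2}\,.
$$
Once normalized, the last factor is Fej\'er's kernel, which converges weakly to the point mass at $0$ as $N\to\infty$. The formulas in Lemma~\ref{l:spectral} then show that $Q_1/P_1\to4$.

(iii) Let $d\ge2$ and $\ell(y)=\varepsilon\sum_jy_j+(1-\varepsilon)\max_jy_j$ with $\varepsilon\in(0,1]$. At the center of the simplex, $x_j=1-a$ with $a=(d-1)\varepsilon/\{1+(d-1)\varepsilon\}$. For the pair $(M,S_j)$, the set $\mathcal{D}$ in \eqref{A:area} is given by $v>1-au$, so the two half-variances in \eqref{A:area} are $s=a$ and $\delta=\Li_2(a)$. For a pair $(S_i,S_j)$, Lemma~\ref{l:geometry} applies at $t=1/2$ with $\chi_1(u)=\chi_2(u)=a'u$, where $a'=\varepsilon/(1+\varepsilon)$. It shows that the half-variances are $\sigma=2a'$ and $\sigma^*=2\Li_2(a')+\log^2(1+\varepsilon)$.

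By exchangeability and convexity, $P$ and $Q$ are minimized by vectors with equal components. Regression on $\sum_jS_j$ and on $\sum_j\log S_j$ gives, with $\bar\sigma=(1-1/d)\sigma$ and $\bar\sigma^*=(1-1/d)\sigma^*$,
$$
\VP{opt}=2s-\bar\sigma-\frac{(s-\bar\sigma)^2}{1-\bar\sigma}\,,\qquad
\VC{opt}=2\delta-\bar\sigma^*-\frac{(\delta-\bar\sigma^*)^2}{\pi^2/6-\bar\sigma^*}\,.
$$
The weights $b_j=1/d$ give the same expressions without their last terms; for $\varepsilon=1$, these are the variances displayed in Section~\ref{section:4}. As $\varepsilon\to0$,
$$
\delta-s=\tfrac14(d-1)^2\varepsilon^2+O(\varepsilon^3),\qquad \sigma^*-\sigma=\tfrac32\varepsilon^2+O(\varepsilon^3),
$$
and $s-\bar\sigma=(d-1)(1-2/d)\varepsilon+O(\varepsilon^2)$. Hence
$$
\lim_{\varepsilon\to0}\frac{\VC{opt}-\VP{opt}}{\varepsilon^2}=\frac{d-1}{2}\left(d-1-\frac3d\right)+\left(1-\frac{6}{\pi^2}\right)(d-1)^2\left(1-\frac2d\right)^2 .
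$$
This limit equals $-1/4$ if $d=2$ and is positive for every $d\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sing}]
A comonotone margin makes two of the $S_j$ equal, so the matrix is then singular. Conversely, suppose that no margin is comonotone and that $\var(\sum_jc_j\log S_j)=0$. Apply Lemma~\ref{l:spectral} to $G(r)=e^{-r}\sum_jc_jZ(r\ee_j)$. All the $Q_k$ vanish, and as the Gamma function has no zeros, so do the measures $\zeta_k$. Thus for every $k\ge1$,
$$
0=K_k(1,1)=\sum_jc_j^2+\sum_{i\ne j}c_ic_j\{2-\ell(\ee_i+\ee_j)\}^k .
$$
By convexity, $\ell(\ee_i+\ee_j)=1$ would force the $(i,j)$ margin to be comonotone. Each term in braces therefore lies in $[0,1)$. Letting $k\to\infty$, one concludes that $c_1=\cdots=c_d=0$.
\end{proof}

\end{document}
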